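\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\{#1\}_h}

\title{Global weak solutions of the one-dimensional\\ pressureless Euler--Riesz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the pressureless Euler equations on the line with a Riesz or
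logarithmic interaction, that is, with a pair force $\pm|x|^{-1-s}$,
$-1<s<1$. We prove that global weak solutions exist for data of arbitrary
size, for every such exponent and both signs. Earlier existence results for
sticky particles require a locally bounded force. For all attractive forces,
and for repulsive forces with $s<0$, we show that sticky particle systems
converge to a solution along a subsequence. The velocities converge strongly,
although no Oleinik inequality is available. For repulsive forces with
$s\geq0$ we use convex integration in the cone of monotone maps, and we obtain
the energy inequality in a time-integrated form.
\end{abstract}

\section*{Introduction}

This paper deals with a cold gas on the real line whose particles interact
through a singular power law. The density $\rho$ and the velocity $u$ of the
gas solve the pressureless Euler--Riesz system
\begin{subnumcases}{\label{eq:ER}}
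\partial_t\rho+\partial_x(\rho u)=0 \label{eq:ER_mass}\\
\partial_t(\rho u)+\partial_x(\rho u^2)=-\kappa\,\rho\,\partial_x(W*\rho),
\label{eq:ER_mom}
\end{subnumcases}
where $-1<s<1$ and
\[
 W(x)=\frac{|x|^{-s}}{s}\quad\text{if }s\neq0,
 \qquad W(x)=-\log|x|\quad\text{if }s=0 .
\]
The interaction is repulsive for $\kappa=1$ and attractive for $\kappa=-1$.
The endpoint $s=-1$ is the Euler--Poisson system, and at the endpoint $s=1$
the potential ceases to be locally integrable. Between them, the force is
always unbounded near the origin.

In the repulsive case, Duerinckx and Serfaty \cite{serfaty} derived the
pressureless Euler--Riesz system from Newton's equations, as long as it has a
regular solution. Regular solutions are known to exist for short times
\cite{choijeong}, and for all times near a constant state if there is damping
\cite{choijung} or for well-prepared data \cite{choijunglee}. The known
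results on generalized solutions with large data concern the system with an
additional pressure $p(\rho)$. Carrillo, Charles, Chen and Yuan \cite{cccy}
construct spherically symmetric weak solutions by compensated compactness, and
Chaudhuri \cite{chaudhuri} studies dissipative solutions. Without pressure,
the energy controls no $L^p$ norm of the density with $p>1$; see Alves and
Tzavaras \cite{alves}. One therefore has to work with measures.

For pressureless flows on the line, measure solutions are classically built
from sticky particles \cite{ers,bg}. This has been done for the Poisson force
\cite{ers,nt,bgsw}, recently also in the presence of alignment
\cite{leslietan}, and by Brenier, Gangbo, Savar\'e and Westdickenberg
\cite{bgsw} for forces that satisfy boundedness and continuity conditions in
Lagrangian variables. Hynd \cite{hynd1,hynd2} treats semiconvex $C^1$
potentials. There the compactness of the velocities comes from an Oleinik
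inequality, that is, a one-sided Lipschitz bound on $u$. Xie et al.\
\cite{xie} have replaced semiconvexity by a growth condition, still for $C^1$
potentials. In all these works the pair force is locally bounded. The
potential $\kappa W$ is neither locally Lipschitz nor semiconvex, whatever the
values of $\kappa$ and $s$. To our knowledge, the existence of global weak
solutions of \eqref{eq:ER} for general data was open for each of these values.

We prove it for all of them. The main difficulty is the term $\rho u^2$. In a
sequence of approximate solutions, the singular force might sustain velocity
oscillations on ever smaller scales, and these would leave an additional
pressure in the limit of \eqref{eq:ER_mom}. We show that sticky particles do
not produce such a pressure if the force is attractive, or if it is repulsive
and $s<0$. If the force is repulsive and $s\geq0$, the particles never
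collide. We then remove the additional pressure after passing to the limit.

\medskip
Section~\ref{sec:lag} recalls the Lagrangian description of sticky particles.
In Section~\ref{sec:main} we adapt it to Riesz forces and state our results.
Section~\ref{sec:proof} proves the convergence of the particle systems, and
Section~\ref{sec:pole} extends the existence result to repulsive potentials
that are infinite at the origin.

\section{Lagrangian approach for sticky particles}\label{sec:lag}

We write $L^2=L^2(0,1)$, with norm $\|\cdot\|$ and inner product
$\la\cdot,\cdot\ra$, and we denote by $K\subset L^2$ the cone of nondecreasing
maps. Each probability measure $\rho\in\mathcal P_2(\R)$ with finite second
moment is the image of the Lebesgue measure on $(0,1)$ under a unique
$X\in K$. The nontrivial maximal intervals on which $X$ is constant are called
\emph{clusters}. They correspond to the atoms of $\rho$. To initial data
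$\bar\rho\in\mathcal P_2(\R)$ and $\bar u\in L^2(\R,\bar\rho)$ we associate in
this way $\bar X\in K$ and $\bar U=\bar u\circ\bar X$.

Natile and Savar\'e \cite{ns} showed that, in the absence of forces, the
sticky evolution $X_t$ is the projection of $\bar X+t\bar U$ onto $K$.
Cavalletti, Sedjro and Westdickenberg \cite{csw} obtained weak solutions
directly from this formula, using that $U_t=\dot X_t$ is constant on clusters.
We use three facts from the theory with forces, developed in \cite{bgsw} and,
for flows with a maximal density, by Perrin and Westdickenberg \cite{pw}. They
are proved below in the forms that we need.

First, $U_t$ is the average over clusters of the free velocity, which is
$\bar U$ plus the time integral of the force. Second, contacts act on the
primitive
\[
 A(t,y)=\int_0^yU_t(z)\,dz
\]
through a term that has a sign and is supported in the clusters, the adhesion
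potential of \cite{pw}. Third, as in \cite{pw}, an upper bound on the density
is expressed by translating $K$ by a fixed increasing map.

We also use the following consequence of Helly's theorem. A bounded subset of
$K$ is relatively compact in $L^1(0,1)$, and it is relatively compact in $L^2$
if the squares of its elements are uniformly integrable.

\section{Extension to Riesz forces, main results}\label{sec:main}

\paragraph{Interaction pressure.}
Put $f(r)=r^{-1-s}$ for $r>0$ and $f(0)=0$, so that an atom exerts no force on
itself. Let $\Delta=\{(a,b):0<a<b<1\}$. For a function $Z$ on $(0,1)$, let
$[Z]$ be the function $Z(b)-Z(a)$ on $\Delta$. For $X\in K$ we define
\[
 P[X](y)=\iint_{a<y<b}f([X])\,da\,db,\qquad
 B(X,Z)=\iint_\Delta f([X])\,[Z]\,da\,db .
\]
The force on the particle with label $y$ is $-\kappa\,\partial_yP[X]$, and its
inner product with $Z$ is $\kappa B(X,Z)$. We will often use that
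$B(X,Z)\geq0$ when $Z$ is nondecreasing. We also set
\[
 V(X)=B(X,X)=\iint_{[X]>0}[X]^{-s},\qquad
 V_\delta(X)=\iint_{0<[X]<\delta}[X]^{-s},\qquad
 \cW(X)=\iint_\Delta W([X]),
\]
where $W(0)=0$ if $s<0$ and $W(0)=+\infty$ if $s\geq0$. The energy is
\[
 E(t)=\tfrac12\|U_t\|^2+\kappa\cW(X_t)
 =\frac12\int_\R u_t^2\,d\rho_t
 +\frac\kappa2\iint_{\R^2} W(x-x')\,d\rho_t\,d\rho_t ,
\]
and $\bar E$ denotes the energy of the initial data.

\paragraph{Particle system.}
A \emph{discrete datum} is a pair $(\bar X,\bar U)$ such that $\bar X\in K$
takes finitely many values and $\bar U$ is constant on its clusters. Each
cluster is a particle, whose mass $m_i$ is the length of the cluster. Between
collisions, the positions $x_1<\dots<x_N$ solve
\begin{equation}\label{eq:ode}
 \ddot x_i=\kappa\sum_{j<i}m_jf(x_i-x_j)-\kappa\sum_{j>i}m_jf(x_j-x_i).
\end{equation}
Particles that meet are replaced by one particle with the same total mass and
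momentum. We take the velocity $U_t$ to be right continuous in time.

Every initial datum is a limit in $L^2\times L^2$ of discrete data. Indeed,
one can average $\bar X$ and $\bar U$ over the preimages under $\bar X$ of
finer and finer finite partitions of $\R$ into intervals.

\paragraph{Weak solutions and main results.}
As usual, the force term is symmetrized.

\begin{definition}\label{def:weak}
A pair $(\rho,u)$ is a global weak solution of \eqref{eq:ER} with data
$(\bar\rho,\bar u)$ if
\begin{itemize}
\item $\rho\in C([0,\infty);\mathcal P_2(\R))$, the function $u$ is Borel, and
for every $T>0$
\[
 \int_0^T\Big(\int_\R u_t^2\,d\rho_t
 +\iint_{x<x'}(x'-x)^{-s}\,d\rho_t\,d\rho_t\Big)dt<\infty ;
\]
\item for every $\varphi\in C_c^\infty([0,\infty)\times\R)$,
\begin{align*}
 &\int_0^\infty\!\!\int_\R(\partial_t\varphi+u\,\partial_x\varphi)\,d\rho_t\,dt
 =-\int_\R\varphi(0,\cdot)\,d\bar\rho,\\
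 &\int_0^\infty\!\!\int_\R(\partial_t\varphi+u\,\partial_x\varphi)\,u\,d\rho_t\,dt
 +\kappa\int_0^\infty\!\!\iint_{x<x'}
 \frac{\varphi(t,x')-\varphi(t,x)}{(x'-x)^{1+s}}\,d\rho_t\,d\rho_t\,dt\\
 &\hspace{7cm}=-\int_\R\varphi(0,\cdot)\,\bar u\,d\bar\rho .
\end{align*}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:exist}
Let $-1<s<1$, $\kappa=\pm1$, $\bar\rho\in\mathcal P_2(\R)$ and
$\bar u\in L^2(\R,\bar\rho)$. If $\kappa=1$ and $s\geq0$, assume that
$\bar E<\infty$. Then \eqref{eq:ER} has a global weak solution with the
following properties.
\begin{itemize}
\item[(a)] If $s<0$, then $E(t)\leq\bar E$ for a.e.\ $t>0$.
\item[(b)] If $\kappa=-1$, then
$\int\Phi\,d\rho_t\leq\int\Phi(x+t\bar u(x))\,d\bar\rho(x)$ for all $t>0$ and
all convex Lipschitz functions $\Phi$.
\item[(c)] If $\kappa=1$ and $s\geq0$, then $E$ is locally integrable and
\[
 \int_0^t(t-\tau)\big(E(\tau)-\bar E\big)\,d\tau\leq0
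 \qquad\text{for all }t>0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume that $\kappa=-1$ and $-1<s<1$, or that $\kappa=1$ and $-1<s<0$. Let
$(\bar X^n,\bar U^n)$ be any discrete data that converge to $(\bar X,\bar U)$
in $L^2\times L^2$, and let $(X^n,U^n)$ be the corresponding sticky particle
evolutions. Then, along a subsequence and for every $T>0$,
\[
 X^n\to X\ \text{ in }C([0,T];L^r(0,1)),\qquad
 U^n\to U\ \text{ in }L^r((0,T)\times(0,1)).
\]
Here $r=2$ if $\kappa=-1$, and $r\in[1,2)$ is arbitrary if $\kappa=1$. The
limit satisfies $U_t=u_t\circ X_t$ for a Borel function $u$. If $\rho_t$ is
the law of $X_t$, then $(\rho,u)$ is a global weak solution of \eqref{eq:ER}
with properties {\rm(a)} and {\rm(b)}.
\end{theorem}

\begin{remark}
In the attractive case the potential energy of the data may be infinite. For
$s\geq0$ it equals $-\infty$ as soon as there is an atom, and we state no
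energy inequality.
\end{remark}

\begin{remark}
We make no claim of uniqueness. For $\kappa=1$ and $s\geq0$, we do not know
whether (c) can be improved to $E(t)\leq\bar E$, nor whether the solution can
be chosen to be a limit of particle systems.
\end{remark}

\section{Construction of global weak solutions by sticky particles}
\label{sec:proof}

We call $X$ a \emph{Lagrangian solution} on $[0,T]$ if $X\in H^1(0,T;L^2)$,
$X_t\in K$, $X_0=\bar X$, $V(X)\in L^1(0,T)$, and if $U=\dot X$ satisfies
\begin{equation}\label{eq:M}
 \la\varphi(X_t),U_t\ra=\la\varphi(\bar X),\bar U\ra
 +\int_0^t\Big(\int_0^1\varphi'(X_\tau)U_\tau^2\,dy
 +\kappa B\big(X_\tau,\varphi(X_\tau)\big)\Big)d\tau
\end{equation}
for every $\varphi\in C_c^\infty(\R)$ and a.e.\ $t$.

The proof of Theorem~\ref{thm:conv} has four parts. We first check that the
particle dynamics is well defined. We then pass to the limit in \eqref{eq:M},
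for attractive forces in Subsection~\ref{sec:attr} and for repulsive forces in
Subsection~\ref{sec:rep}. In Subsection~\ref{sec:euler} we return to Eulerian
variables. In Subsections~\ref{sec:attr} and~\ref{sec:rep}, constants $C$
depend only on $s$, $T$ and a bound for $\|\bar X^n\|+\|\bar U^n\|$. Any other
dependence is shown by a subscript.

\subsection{Definition of the particle dynamics}

Let $\cW^\circ(X)=\iint_{[X]>0}W([X])$. Equation \eqref{eq:ode} conserves the
discrete energy $E^\circ=\frac12\|U\|^2+\kappa\cW^\circ(X)$. Since
$W(r)\geq-C(1+r)$, we have
\begin{equation}\label{eq:lower}
 \cW(X)\geq\cW^\circ(X)\geq-C(1+\|X\|).
\end{equation}

\begin{lemma}\label{lem:particles}
For every discrete datum the particle dynamics is defined for all times. The
functions $\|U\|^2$ and $V(X)$ are locally integrable, and \eqref{eq:M} holds
for all $t$ and all $\varphi\in C^1(\R)$ with bounded derivative. If
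$\kappa=1$, then $E^\circ$ is nonincreasing and the forces are integrable in
time. If $\kappa=1$ and $s\geq0$, there is no collision.
\end{lemma}

\begin{proof}
We argue by induction on the number of particles. Suppose that the maximal
solution of \eqref{eq:ode} is defined on $[0,t_*)$ with $t_*<\infty$. On this
interval, \eqref{eq:M} follows by differentiation.

Let $\kappa=1$. By \eqref{eq:lower} and Gronwall's lemma, $X$ and $U$ are
bounded. If $s\geq0$, conservation of $E^\circ$ keeps the particles apart,
which contradicts $t_*<\infty$. If $s<0$, then $V(X)$ is bounded. Moreover
$\partial_tA=-P[X]\leq0$ and $A$ is bounded. Hence the forces are integrable
and $U$ has a limit at $t_*$. Merging decreases the kinetic energy and does
not change the potential energy.

Let $\kappa=-1$. For $\tau\leq t<t_*$ we have
$\la X_t,U_\tau-\bar U\ra=-\int_0^\tau B(X_\sigma,X_t)\,d\sigma\leq0$. Hence
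\begin{equation}\label{eq:Xbound}
 \|X_t\|\leq\|\bar X+t\bar U\|,\qquad \la X_t,U_t\ra\leq\la X_t,\bar U\ra .
\end{equation}
If $s\leq0$, then $V(X)$ is bounded. If $s>0$, then
$V(X)=\frac s2\|U\|^2-sE^\circ$. In both cases the identity
$\frac{d}{dt}\la X,U\ra=\|U\|^2-V(X)$ shows that $\|U\|^2$ and $V(X)$ are
integrable on $(0,t_*)$.

For either sign, $X_t$ therefore converges as $t\uparrow t_*$, and by
maximality some particles meet. The total momentum of each group that meets at
one point converges, because the forces from outside the group are bounded.
This defines $U_{t_*}$. Since $\|U\|^2$ is integrable,
$(t_*-t)\|U_t\|^2\to0$ along some sequence $t\uparrow t_*$. Along this
sequence $\|X_t-X_{t_*}\|\,\|U_t\|\to0$, and so
$\la\varphi(X_t),U_t\ra\to\la\varphi(X_{t_*}),U_{t_*}\ra$. Thus \eqref{eq:M}
holds at $t_*$, and we continue with fewer particles.
\end{proof}

\subsection{Attractive forces}\label{sec:attr}

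Let $\kappa=-1$, and omit the index $n$ for the moment. If $Z$ is constant on
the clusters of $X_t$, then no collision up to time $t$ changes $\la Z,U\ra$.
Therefore
\begin{equation}\label{eq:free}
 \la Z,U_\tau-U_r\ra=-\int_r^\tau B(X_\sigma,Z)\,d\sigma
 \qquad\text{for }0\leq r\leq\tau\leq t .
\end{equation}
This is the statement that $U_t$ is the cluster average of the free velocity.
It only involves pairs that have not collided, so it makes sense even when the
forces are not integrable. It shows that \eqref{eq:Xbound} holds for all $t$.
For a convex $\Phi\in C^1(\R)$, the choice $Z=\Phi'(X_t)$ gives
\begin{equation}\label{eq:convex}
 \int_0^1\big(\Phi(\bar X+t\bar U)-\Phi(X_t)\big)\,dy
 \geq\int_0^t\la\Phi'(X_t),\bar U-U_\tau\ra\,d\tau\geq0 .
\end{equation}
The next lemma says that particles cannot stay close for long without merging.

\begin{lemma}\label{lem:close}
Let $\gamma=(1-s)^2/4$. Then $\int_0^T\|U_t\|^2\,dt\leq C$, and
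$\int_0^TV_\delta(X_t)\,dt\leq C\delta^\gamma$ for $0<\delta\leq1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\Sigma_t$ be the set of jump points of $X_t$. These sets
are finite and decrease with $t$. As long as $y\in\Sigma_t$,
formula \eqref{eq:free} with $Z=\mathbf 1_{(0,y)}$ gives
$\partial_tA(t,y)=P[X_t](y)$. Since $|A|\leq\|U\|$,
\begin{equation}\label{eq:tension}
 \int_{\{t\,:\,y\in\Sigma_t\}}\frac{P[X_t](y)}{1+\|U_t\|^2}\,dt
 \leq\int_\R\frac{dA}{1+A^2}=\pi .
\end{equation}

\textbf{Step 2.} Let $\eta>0$. Call $(a,b)\in\Delta$ \emph{separated} at time
$t$ if $\Sigma_t$ meets $[a+\eta,b-\eta]$. The pairs with $[X_t]>0$ that are
not separated have area at most $4\eta$. Indeed, those with $b-a<2\eta$ have
area at most $2\eta$. For the others, $a+\eta$ and $b-\eta$ lie in one cluster
$I$ while $a$ or $b$ does not, which gives area at most $2\eta|I|$ for
each $I$.

Fix $(a,b)$, and let $S$ be the set of times at which this pair is separated
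and $[X_t](a,b)<\delta$. If $S$ is not empty, there is one point
$y\in[a+\eta,b-\eta]$ that belongs to $\Sigma_t$ for all $t\in S$. At these
times
\[
 P[X_t](y)\geq(y-a)(b-y)\,\delta^{-1-s}\geq\tfrac12\eta\,(b-a)\,\delta^{-1-s}.
\]
Put $q=(1+s)/2\in(0,1)$. From \eqref{eq:tension} and $b-a\geq\eta$ we obtain
\[
 \int_S\frac{dt}{1+\|U_t\|^2}\leq\frac{2\pi\delta^{1+s}}{\eta\,(b-a)}
 \leq2\pi\,\delta^{1+s}\eta^{q-2}(b-a)^{-q}.
\]
The right-hand side is integrable over $\Delta$.

\textbf{Step 3.} Let $N_\delta(t)$ be the area of $\{0<[X_t]<\delta\}$, and
let $I_k=\{t\leq T:2^k\leq1+\|U_t\|^2<2^{k+1}\}$ for $k\geq0$. By Step~2,
\[
 \int_{I_k}N_\delta\,dt\leq4\eta|I_k|+C\,2^k\delta^{1+s}\eta^{q-2}
 \qquad\text{for every }\eta>0 .
\]
Fix $\alpha$ with $1/(2-q)<\alpha<1$, take $\eta=2^{\alpha k}\delta^q$, and
sum over $k$. Since $q\geq s+\gamma$ and $1-q(2-q)=\gamma$, we find
$\int_0^TN_\delta\,dt\leq C\delta^{s+\gamma}(1+\int_0^T\|U\|^2\,dt)$. As
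$V_\delta\leq2\sum_{j\geq0}(2^{-j}\delta)^{-s}N_{2^{-j}\delta}$, it follows
that
\begin{equation}\label{eq:Vdelta}
 \int_0^TV_\delta(X_t)\,dt\leq C\delta^\gamma\Big(1+\int_0^T\|U_t\|^2\,dt\Big).
\end{equation}
Formula \eqref{eq:M} with $\varphi(x)=x$, together with \eqref{eq:Xbound},
gives
\[
 \int_0^T\|U\|^2\,dt\leq C+\int_0^TV(X)\,dt\leq C_\delta+\int_0^TV_\delta(X)\,dt.
\]
For one fixed small $\delta$, the last term can be absorbed by means of
\eqref{eq:Vdelta}. This proves the first bound, and \eqref{eq:Vdelta} then
gives the second.
\end{proof}

\begin{proposition}\label{prop:attr}
For $\kappa=-1$, the convergence stated in Theorem~\ref{thm:conv} holds. The
limit is a Lagrangian solution on every $[0,T]$ and satisfies {\rm(a)}
and {\rm(b)}.
\end{proposition}

\begin{proof}
By \eqref{eq:convex} with $\Phi(x)=(|x|-R)_+^2$, the functions $(X^n_t)^2$ are
uniformly integrable. By Lemma~\ref{lem:close}, the curves $X^n$ are bounded
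in $H^1(0,T+1;L^2)$. We can thus extract a subsequence such that, for every
$T$, $X^n\to X$ in $C([0,T];L^2)$ and $U^n\rightharpoonup U=\dot X$ weakly in
$L^2(0,T;L^2)$.

Write \eqref{eq:M} between the times $r$ and $t$ with $\varphi(x)=x$, and
subtract \eqref{eq:free} with $Z=X^n_t$. This gives
\[
 \int_r^t\|U^n_\sigma\|^2\,d\sigma=\la X^n_t-X^n_r,U^n_r\ra
 +\int_r^tB(X^n_\sigma,X^n_\sigma-X^n_t)\,d\sigma .
\]
Let $t=r+h$ with $0<h\leq1$. Since $[X^n_t]\geq0$, the last integrand is at
most
\[
 V_\delta(X^n_\sigma)+2\delta^{-1-s}\|X^n_t-X^n_\sigma\|
 \leq V_\delta(X^n_\sigma)+C_\delta\sqrt h .
\]
We integrate over $r\in(0,T)$, divide by $h$, and add the inequality for
$r=0$. We obtain
\[
 \int_0^T\|U^n_r\|^2\,dr\leq
 \int_0^T\Big\la\frac{X^n_{r+h}-X^n_r}{h},U^n_r\Big\ra\,dr
 +C\delta^\gamma+C_\delta\sqrt h .
\]
For fixed $h$, the difference quotient converges strongly. Letting
$n\to\infty$, then $h\to0$, then $\delta\to0$, we find
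$\limsup_n\int_0^T\|U^n\|^2\leq\int_0^T\|U\|^2$. Hence $U^n\to U$ strongly.

To pass to the limit in \eqref{eq:M}, it remains to treat
$B(X^n,\varphi(X^n))$. We insert a continuous cutoff that vanishes for
$[X^n]\leq\delta/2$ and equals one for $[X^n]\geq\delta$. The truncated term
converges by dominated convergence. The error in $L^1(0,T)$ is at most
$\|\varphi'\|_\infty\int_0^TV_\delta(X^n)\leq C_\varphi\delta^\gamma$. By
Fatou's lemma the same bound holds for $X$, and $V(X)\in L^1(0,T)$. This
proves \eqref{eq:M}.

Property (b) follows from \eqref{eq:convex}. If $s<0$, then $W$ is continuous,
so collisions decrease $E^\circ$, and (a) follows in the limit.
\end{proof}

\subsection{Repulsive forces}\label{sec:rep}

Let $\kappa=1$ and $\beta=-s\in(0,1)$, and omit again the index $n$. By
Lemma~\ref{lem:particles} and \eqref{eq:lower}, we have $\|X_t\|+\|U_t\|\leq C$
on $[0,T]$, and the total energy lost in collisions is at most $C$. The force
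now has the wrong sign for the argument of Proposition~\ref{prop:attr}. We use
instead that its short-range part can store only little energy.

\paragraph{Local balance laws.}
Fix $\delta\in(0,1]$ and put $\vep=\delta^\beta$. The short-range force and
its energy density are
\[
 f_\delta=(f-f(\delta))_+,\qquad
 e(y)=\frac12\int_0^1\int_{|X(y)-X(z)|}^\infty f_\delta(r)\,dr\,dz .
\]
Then $0\leq e\leq C\vep$. The force $G$ generated by $f-f_\delta$ satisfies
$|G|\leq C_\delta$. We set $H=U^2/2+e$.

Let $U^-$ and $U^+$ be the velocities before and after a collision time. On
each new cluster, $U^-$ is nonincreasing and $U^+$ is its mean. Hence
\[
 \Pi(y)=\int_0^y(U^--U^+)\,dz
\]
is nonnegative and vanishes at the ends of the clusters. At each collision
time we insert a time interval of length one, during which $X$ is frozen and
$U$ moves affinely from $U^-$ to $U^+$. We call the extended time $\sigma$. We
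put $\iota=1$ at ordinary times and $\iota=0$ at inserted times, so that
$dt=\iota\,d\sigma$ and $\partial_\sigma X=\iota U$.

We record the momentum transferred across the label $y$ by a measure
$\nu_y=\nu_{\sigma,y}\geq0$ on the velocity axis:
\[
 \int g(v)\,\nu_y(dv)=
 \begin{cases}
 \displaystyle\iint_{a<y<b}f_\delta([X])\,
 g\Big(\frac{U(a)+U(b)}2\Big)\,da\,db&\text{if }\iota=1,\\[3mm]
 \Pi(y)\,g(U(y))&\text{if }\iota=0 .
 \end{cases}
\]
Let $p=\int\nu_y(dv)$ and $j=\int v\,\nu_y(dv)$. Extend $U,e,G,p,j$ by zero
outside $(0,1)$. Differentiation gives, on $\R$,
\begin{equation}\label{eq:balance}
 \partial_\sigma U+\partial_yp=\iota G,\qquad
 \partial_\sigma H+\partial_yj=\iota GU-\mu .
\end{equation}
Here $\mu=0$ if $\iota=1$, and $\mu$ is the nonnegative measure
$-\Pi\,\partial_yU$ if $\iota=0$. The total mass of $\mu$ is the energy lost
in collisions, and $0\leq p\leq-\partial_\sigma A$. Therefore
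\begin{equation}\label{eq:mass}
 \int\mu(\R)\,d\sigma+\iint p\,dy\,d\sigma\leq C .
\end{equation}

\begin{lemma}\label{lem:triple}
We have $\iiint(U(y)-v)^2\,\nu_y(dv)\,dy\,d\sigma\leq C\vep$.
\end{lemma}

\begin{proof}
Only ordinary times contribute. For $x\in\R^3$, let $d(x)$ be the distance
from $x$ to the line $\R(1,1,1)$. Put $\Gamma=g\circ d$, where
$g'(r)=(\delta r/(\delta+r))^\beta$. The function $\Gamma$ is convex,
symmetric and $C^1$. It is smooth where $d>0$, and $|\nabla\Gamma|\leq\vep$.
For $0<r\leq\delta$, both $g''(r)$ and $g'(r)/r$ are at least
$c\,r^{\beta-1}$, with $c>0$ depending only on $\beta$.

Let $a<y<b$ with $0<[X]<\delta$, and write $\mathbf X=(X(a),X(y),X(b))$ and
$\mathbf U=(U(a),U(y),U(b))$. Then $0<d(\mathbf X)\leq[X]$, and so
\begin{equation}\label{eq:hess}
 D^2\Gamma(\mathbf X)(\mathbf U,\mathbf U)\geq c\,[X]^{\beta-1}d(\mathbf U)^2
 \geq c'f_\delta([X])\Big(U(y)-\frac{U(a)+U(b)}2\Big)^2 .
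\end{equation}
The function
$Z(y)=\int_0^1\int_0^1\partial_2\Gamma(X(a),X(y),X(b))\,da\,db$ is
nondecreasing, constant on clusters and bounded by $\vep$. Hence $\la Z,U\ra$
is bounded by $C\vep$ and does not jump at collisions. Between collisions, by
symmetry,
\[
 \frac d{dt}\la Z,U\ra=\frac13\iiint_{d(\mathbf X)>0}
 D^2\Gamma(\mathbf X)(\mathbf U,\mathbf U)\,da\,dy\,db+B(X,Z).
\]
Since $B(X,Z)\geq0$, the lemma follows from \eqref{eq:hess}.
\end{proof}

The next estimate says that the velocity is nearly constant around the labels
across which momentum is transferred. It uses an interaction functional, in
the manner of Tartar's compensated compactness \cite{tartar} and of Golse and
Perthame \cite{gp}.

\begin{lemma}\label{lem:inter}
For $0<h<1$, let $\psi=\frac1{4h}\mathbf 1_{(-2h,2h)}$. Then
\[
 \iiiint\psi(y-z)\,(U(z)-v)^2\,\nu_y(dv)\,dz\,dy\,d\sigma
 \leq C\vep+C_\delta\sqrt h .
\]
\end{lemma}

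\begin{proof}
Let $k(y)=\frac12\operatorname{sign}(y)(1-|y|/(2h))_+$. Its derivative is the
Dirac mass at the origin minus $\psi$. We have $|k*U|\leq C\sqrt h$ and
$|k*G|\leq C_\delta h$. By \eqref{eq:balance}, the quantity
$Q=\int H\,(k*U)\,dy$ satisfies
\begin{align*}
 \partial_\sigma Q={}&\int\big(j\,(U-\psi*U)-p\,(H-\psi*H)\big)\,dy\\
 &+\iota\int\big(GU\,(k*U)+H\,(k*G)\big)\,dy-\int(k*U)\,d\mu .
\end{align*}
Both $Q$ and the time integral of the second line are bounded by
$C_\delta\sqrt h$. The integral in the first line equals
\[
 \iiint\psi(y-z)\Big(\tfrac12(U(z)-v)^2-\tfrac12(U(y)-v)^2+e(z)-e(y)\Big)
 \nu_y(dv)\,dz\,dy .
\]
We conclude with Lemma~\ref{lem:triple}, \eqref{eq:mass} and
$0\leq e\leq C\vep$.
\end{proof}

Let $\phi(y)=h^{-1}(1-|y|/h)_+$, and denote local averages by
$\av g=\phi*g$.

\begin{lemma}\label{lem:var}
For every $\eta\in(0,\frac14)$,
\[
 \lim_{h\to0}\ \sup_n\int_0^T\int_\eta^{1-\eta}
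 \Big(\av{(U^n)^2}-\av{U^n}^2\Big)\,dz\,dt=0 .
\]
\end{lemma}

\begin{proof}
Let $h<\eta/2$ and $z\in(\eta,1-\eta)$. All averages are evaluated at $z$. Put
\begin{gather*}
 \theta=2\av H-\av U^2,\qquad J=\av{XU}-\av X\av U,\qquad
 \ell=1+\frac{X(z+h)-X(z-h)}h,\\
 \hat p=\frac1h\int_{z-h}^{z+h}p\,dy,\qquad
 D=\frac1h\int_{z-h}^{z+h}\int\big((v-\av U)^2+\theta\big)\,\nu_y(dv)\,dy .
\end{gather*}
Thus $\theta$ is the local variance of $U$ plus $2\av e$. Since $X$ is
monotone and $\int H\,dy\leq C$,
\begin{equation}\label{eq:basic}
 |J|\leq h\ell\sqrt\theta,\qquad\theta\leq\frac Ch,\qquad
 \int\theta\,dz\leq C,\qquad\int_\eta^{1-\eta}\ell\,dz\leq C_\eta .
\end{equation}
We have $(v-\av U)^2+\theta=\av{(U-v)^2}+2\av e$. Hence
Lemma~\ref{lem:inter} and \eqref{eq:mass} give
\begin{equation}\label{eq:D}
 \iint D\,dz\,d\sigma\leq C\vep+C_\delta\sqrt h .
\end{equation}

\textbf{Step 1.} We differentiate $J$ and $\theta$ by means of
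\eqref{eq:balance}. The pressure contributes to $\partial_\sigma J$ the term
$\int p\,\partial_y\big(\phi(y-z)(X(y)-\av X)\big)$. It is at least
$-\ell\hat p$, because $p\geq0$, $\partial_yX\geq0$ and $|\phi'|\leq h^{-2}$.
Therefore
\begin{equation}\label{eq:J}
 \partial_\sigma J\geq\iota\,(\theta-C\vep-C_\delta h\ell)-\ell\hat p .
\end{equation}
Next,
\[
 \partial_\sigma\theta=2\int\phi'(y-z)\big(j-\av Up\big)\,dy
 +2\iota\big(\av{GU}-\av G\av U\big)-2\av\mu .
\]
Using $2\sqrt\theta\,|v-\av U|\leq(v-\av U)^2+\theta$ and \eqref{eq:basic}, we
get
\begin{equation}\label{eq:theta}
 h\sqrt\theta\,|\partial_\sigma\theta|
 \leq D+\iota\,C_\delta h\theta+C\sqrt h\,\av\mu .
\end{equation}

\textbf{Step 2.} The term $\ell\hat p$ in \eqref{eq:J} need not be small, but
$\theta\hat p\leq D$ is. We therefore multiply $J$ by the weight
$\omega=\lambda\theta/(\lambda\theta+\ell)\in[0,1]$, where $\lambda\geq1$. By
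\eqref{eq:basic},
\[
 \omega\theta\geq\theta-\frac\ell\lambda,\qquad
 \omega\ell\leq\lambda\theta,\qquad
 |J\,\partial_\theta\omega|\leq\lambda h\sqrt\theta,\qquad
 |J\,\partial_\ell\omega|\leq h\sqrt{\ell/\lambda}.
\]
Moreover $h\,\partial_\sigma\ell=\iota\,(U(z+h)-U(z-h))$. With \eqref{eq:J}
and \eqref{eq:theta} this gives
\begin{align*}
 \iota\theta\leq{}&\partial_\sigma(\omega J)+2\lambda D+C\lambda\sqrt h\,\av\mu\\
 &+\iota\Big(\frac\ell\lambda+C\vep+C_\delta h\,(\ell+\lambda\theta)
 +\sqrt{\ell/\lambda}\;\big|U(z+h)-U(z-h)\big|\Big).
\end{align*}
We integrate in $\sigma$ and $z$, and use \eqref{eq:mass}, \eqref{eq:basic},
\eqref{eq:D} and the Cauchy--Schwarz inequality. The result is
\[
 \int_0^T\int_\eta^{1-\eta}\theta\,dz\,dt
 \leq C_\eta\big(\lambda^{-1/2}+\lambda\delta^\beta+\lambda C_\delta\sqrt h\big).
\]
The local variance is at most $\theta$ and does not depend on $\delta$ or
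$\lambda$. We let $h\to0$, then $\delta\to0$, then $\lambda\to\infty$.
\end{proof}

\begin{proposition}\label{prop:rep}
For $\kappa=1$ and $s<0$, the convergence stated in Theorem~\ref{thm:conv}
holds. The limit is a Lagrangian solution on every $[0,T]$ and
satisfies {\rm(a)}.
\end{proposition}

\begin{proof}
Along a subsequence and for every $T$, we have $X^n\to X$ in $C([0,T];L^1)$
and $U^n\rightharpoonup U=\dot X$ weakly-$*$ in $L^\infty(0,T;L^2)$. The
primitives $A^n$ are monotone in $t$, so they are bounded in $BV\cap L^\infty$
and converge strongly in $L^2$. Hence $\phi*\phi*U^n$ converges strongly in
$L^2((0,T)\times(2\eta,1-2\eta))$ for fixed $h<\eta/2$. By Jensen's
inequality,
\begin{align*}
 \int_{2\eta}^{1-2\eta}|U^n-\phi*\phi*U^n|^2\,dy
 &\leq\int_{2\eta}^{1-2\eta}\!\!\int(\phi*\phi)(y-y')\,|U^n(y)-U^n(y')|^2\,dy'\,dy\\
 &\leq2\int_\eta^{1-\eta}\Big(\av{(U^n)^2}-\av{U^n}^2\Big)\,dz .
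\end{align*}
By Lemma~\ref{lem:var}, $U^n\to U$ in $L^2((0,T)\times(2\eta,1-2\eta))$ for
every $\eta$. This implies convergence in $L^r((0,T)\times(0,1))$ for $r<2$.

It remains to control the labels near $0$ and $1$. The function
$Z=(\arctan X^n-\pi/2)\mathbf 1_{(0,\eta)}$ is nondecreasing. Hence
$B(X^n,Z)\geq0$, and at a collision $\la Z,U^n\ra$ jumps by
$\int\Pi\,dZ\geq0$. It follows that
\[
 \int_0^T\int_0^\eta\frac{(U^n)^2}{1+(X^n)^2}\,dy\,dt
 \leq2\sup_{t\leq T}|\la Z,U^n\ra|\leq C\sqrt\eta .
\]
The same holds on $(1-\eta,1)$. Thus $\varphi'(X^n)(U^n)^2\to\varphi'(X)U^2$
in $L^1$ for $\varphi\in C_c^\infty(\R)$. The integrand of
$B(X^n,\varphi(X^n))$ is a bounded continuous function of $(X^n(a),X^n(b))$,
because $s<0$. This proves \eqref{eq:M}. Finally
$\cW(X^n_t)\to\cW(X_t)$, and (a) follows from the lower semicontinuity of the
kinetic energy.
\end{proof}

\subsection{Recovering the Eulerian equations}\label{sec:euler}

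\begin{lemma}\label{lem:euler}
Let $X$ be a Lagrangian solution on every $[0,T]$, and let $\rho_t$ be the law
of $X_t$. Then $U_t=u_t\circ X_t$ for a Borel function $u$ and a.e.\ $t$, and
$(\rho,u)$ is a global weak solution.
\end{lemma}

\begin{proof}
For a.e.\ $(a,b)\in\Delta$, the function $t\mapsto[X_t](a,b)$ has a
nonnegative absolutely continuous representative. Its derivative vanishes
a.e.\ on its zero set. For a.e.\ $t$, the velocity $U_t$ is therefore constant
on the clusters of $X_t$, and $X_t$ is injective outside the clusters. Hence
$U$ coincides with its conditional expectation $u(t,X_t(y))$ given
$(t,X_t(y))$.

The continuity equation follows by differentiating
$\int_0^1\varphi(t,X_t)\,dy$. Multiplying \eqref{eq:M} by $\zeta'(t)$ and
integrating, we obtain the momentum equation for test functions
$\zeta(t)\varphi(x)$. Finite sums of such functions approximate every test
function in $C^1$.
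\end{proof}

This proves Theorem~\ref{thm:conv}, and hence Theorem~\ref{thm:exist} except
for $\kappa=1$ and $s\geq0$.

\section{Extension to unbounded repulsive potentials}\label{sec:pole}

From now on $\kappa=1$ and $0\leq s<1$. A datum is any pair
$(\bar X,\bar U)\in K\times L^2$ with $\bar E<\infty$. If $\cW(X)<\infty$,
then $X$ has no cluster and $V(X)=s\cW(X)+c_s$, where $c_0=\frac12$ and
$c_s=0$ for $s>0$. For a curve $X$ that starts from $\bar X$, put
\[
 \Lambda_t(X)=\bar Et^2-\tfrac12\|X_t\|^2+\tfrac12\|\bar X\|^2
 +t\la\bar X,\bar U\ra
 -\int_0^t(t-\tau)\big((2-s)\cW(X_\tau)-c_s\big)\,d\tau .
\]
This functional is concave in $X$, and it involves no derivative of $X$. For a
Lagrangian solution, \eqref{eq:M} extends to $\varphi(x)=x$ by dominated
convergence. If $\cW(X_t)<\infty$ for a.e.\ $t$, we obtain
\begin{equation}\label{eq:Lambda}
 \Lambda_t(X)=2\int_0^t(t-\tau)\big(\bar E-E(\tau)\big)\,d\tau .
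\end{equation}

\begin{proposition}\label{prop:local}
For every datum there are $T>0$ and a Lagrangian solution $X$ on $[0,T]$ such
that $\cW(X)\in L^1(0,T)$ and $\Lambda_t(X)\geq0$ on $[0,T]$.
\end{proposition}

We use convex integration, introduced in fluid mechanics by De Lellis and
Sz\'ekelyhidi \cite{dls}; see \cite{cfgs} for multidimensional Euler systems
with nonlocal forces. We first construct a curve that solves the equation with
an additional nonnegative pressure. We then push this pressure into the set
where $\partial_yX=0$, where it no longer contributes to \eqref{eq:M}.

\subsection{Subsolutions}

Let $\Omega=(0,\infty)\times(0,1)$. For a curve $X$, put
$\Psi(t,y)=\int_0^yX_t\,dz$, so that $\partial_t\Psi=A$. A \emph{subsolution}
is a locally Lipschitz curve $X\colon[0,\infty)\to K$ such that $\cW(X_t)$ is
locally bounded, $\Psi(\cdot,1)$ is affine, and
\[
 -\partial_t^2\Psi\geq P[X]\qquad\text{in }\mathcal D'(\Omega).
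\]
Subsolutions form a convex set, because $f$ and $W$ are convex on
$(0,\infty)$.

\begin{lemma}\label{lem:sub}
For every datum there is a subsolution $X$ with $X_0=\bar X$,
$A(t,1)=\int_0^1\bar U$ and the following properties.
\begin{itemize}
\item[(i)] For a.e.\ $t$ we have $E(t)\leq\bar E$,
$A(t,y)\leq\int_0^y\bar U$ for all $y$, and $\frac d{dt}\Lambda_t(X)\geq0$.
\item[(ii)] If $\Phi'=\varphi\in C_c^\infty(\R)$, then $\int_0^1\Phi(X_t)\,dy$
has right derivative $\la\varphi(\bar X),\bar U\ra$ at $t=0$.
\item[(iii)] If $E=\bar E$ a.e.\ on $(0,T)$, then $X$ is a Lagrangian solution
on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Average $\bar X$ and $\bar U$ over $n$ intervals of equal length, and solve
\eqref{eq:ode}. By Jensen's inequality, $\limsup_nE^\circ_n\leq\bar E$. There
are no collisions, and $\|X^n\|$, $\|U^n\|$ and $V(X^n)$ are bounded on
bounded time intervals. Along a subsequence, $X^n\to X$ in $C([0,T];L^1)$ and
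$U^n\rightharpoonup U$ weakly, for every $T$.

Each pair $a<b$ lies in two different particles for large $n$. Fatou's lemma
therefore gives $\cW(X_t)\leq\liminf_n\cW^\circ(X^n_t)$. In the same way,
$-\partial_t^2\Psi^n=P[X^n]$ gives the subsolution inequality. The first two
assertions of (i) follow by weak convergence. For the third, we use
\eqref{eq:M} with $\varphi(x)=R\tanh(x/R)$. Since $0\leq\varphi'\leq1$,
\[
 \la\varphi(X^n_t),U^n_t\ra-\la\varphi(\bar X^n),\bar U^n\ra
 \leq2tE^\circ_n-\int_0^t\big((2-s)\cW^\circ(X^n_\tau)-c_s\big)\,d\tau .
\]
We let $n\to\infty$, weakly in time, and then $R\to\infty$.

By \eqref{eq:M}, the functions $t\mapsto\la\varphi(X^n_t),U^n_t\ra$ are
uniformly Lipschitz near $t=0$. This gives (ii).

In the situation of (iii), the time integrals of the kinetic and of the
potential energy both converge, since each is lower semicontinuous. Hence
$U^n\to U$ strongly in $L^2$, and
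$[X^n]^{-s}\mathbf 1_{\{[X^n]>0\}}\to[X]^{-s}$ in $L^1((0,T)\times\Delta)$. We
can then pass to the limit in \eqref{eq:M}.
\end{proof}

Let $X^*$ be this subsolution. If (iii) applies for some $T>0$, then
Proposition~\ref{prop:local} is proved. Otherwise there are times
$t_k\downarrow0$, $k\geq1$, at which $X^*$ is differentiable, the inequalities
in (i) hold, and $E(t_k)<\bar E$. As in the selection of dissipative solutions
\cite{bfh}, we restart at these times. Let $Y^k$ be equal to $X^*$ up to time
$t_k$, and afterwards to the subsolution of Lemma~\ref{lem:sub} with datum
$(X^*_{t_k},U^*_{t_k})$. By (i), $Y^k$ is a subsolution, and
\[
 \Lambda_t(Y^k)\geq\big(\bar E-E(t_k)\big)(t-t_k)_+^2 .
\]
The curves $Y^k$ have energy at most $\bar E$, so they are uniformly Lipschitz
on bounded intervals. Hence $Y=\sum_k2^{-k}Y^k$ is a subsolution, and
\begin{equation}\label{eq:slack}
 \|Y_t-X^*_t\|=o(t)\ \text{ as }t\to0,\qquad
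 \Lambda_t(Y)\geq L(t):=\sum_k2^{-k}\big(\bar E-E(t_k)\big)(t-t_k)_+^2 .
\end{equation}
The function $L$ is continuous, increasing, and positive for $t>0$.

\subsection{Smooth strict subsolutions}

We work in the translated cones $K+c\,\mathrm{id}$ with $c>0$. There the
density is at most $1/c$, and $[X]\geq c(b-a)$. Fix a locally finite partition
of $(0,1)$ into relatively compact intervals $J_m$, and fix
$\vartheta\in(0,1)$ with $2(s+\vartheta)<2-\vartheta$.

\begin{lemma}\label{lem:cont}
There are constants $C_m\geq1$ such that
$N(Z)=\sum_mC_m\|Z\|_{L^2(J_m)}^\vartheta$ has the following property. For all
$c>0$ and $X,X'\in K+c\,\mathrm{id}$,
\[
 \sup_y\frac{|P[X]-P[X']|(y)}{y(1-y)}+\big\|W([X])-W([X'])\big\|_{L^1(\Delta)}
 \leq C_c\,N(X-X').
\]
\end{lemma}

\begin{proof}
Let $Z=X-X'$. Then
\[
 \big|f([X])-f([X'])\big|\leq
 C_c\big(|Z(a)|^\vartheta+|Z(b)|^\vartheta\big)(b-a)^{-1-s-\vartheta},
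\]
and the same holds for $W$ with the exponent $-s-\vartheta$. We split
$|Z|^\vartheta=\sum_m|Z|^\vartheta\mathbf 1_{J_m}$. The integral of the $m$th
piece over $a<y<b$ is at most a constant times
$\int_{J_m}|Z(z)|^\vartheta|y-z|^{-s-\vartheta}\,dz$. By H\"older's
inequality, this is at most $C\|Z\|^\vartheta_{L^2(J_m)}$. If $y$ is close to
$0$ or $1$, depending on $m$, then $b-a$ is bounded from below on the support
of this piece, and we gain the factor $y(1-y)$. The bound for $W$ follows by
integration over $\Delta$.
\end{proof}

Let $\cS$ be the set of curves $X\in C([0,\infty);L^2)$ such that $\Psi$ is
smooth on $\Omega$, $\Psi(\cdot,1)$ is affine, and the functions
\[
 v=\partial_yX,\qquad\varpi=-\partial_t^2\Psi-P[X]
\]
satisfy $v\geq c$ and $\varpi\geq c\,y(1-y)$ for $t$ in any given compact
subset of $(0,\infty)$, with $c>0$ depending on the subset.

\begin{lemma}\label{lem:smooth}
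Let $\mathfrak b$ be continuous and increasing, with
$0<\mathfrak b(t)\leq t^2$ for $t>0$. There is $X^0\in\cS$ such that
$\|X^0_t-Y_t\|\leq\mathfrak b(t)$ and
$\cW(X^0_t)\leq\cW(Y_t)+\mathfrak b(t)$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Choose a smooth function $\vep$ on $(0,\infty)$ with $\vep>0$, $\vep''>0$, and
$\vep\leq\mathfrak b/2$ on $(0,1]$. Put $Y^\vep=Y+\vep(t)(2y-1)$ and
$q=P[Y^\vep]$. Then $q\leq P[Y]$ and $\cW(Y^\vep)\leq\cW(Y)$. The function $q$
is continuous on $\Omega$, because $[Y^\vep]\geq2\vep(b-a)$ and $s<1$.

\textbf{Step 1.} Let $\Psi$ be the primitive of $Y$, and let $\mathfrak e$ be
a positive continuous function on $\Omega$. We claim that there is
$\widetilde\Psi\in C^\infty(\Omega)$ with
\begin{equation}\label{eq:whitney}
 |\widetilde\Psi-\Psi|\leq\mathfrak e,\qquad
 \widetilde\Psi_{yy}\geq-\mathfrak e,\qquad
 -\widetilde\Psi_{tt}\geq q-\mathfrak e .
\end{equation}
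In this step, subscripts denote derivatives. Take a mollifier $m\geq0$ on
$\R^2$ and put, for $z\in\Omega$,
\[
 \widetilde\Psi(z)=\int\Psi\big(z+r(z)\zeta\big)\,m(\zeta)\,d\zeta,
 \qquad r=r_0^2 .
\]
Here $r_0$ is smooth and positive. By a partition of unity, we can make
$r_0+|\nabla r_0|+|D^2r_0|$ smaller than any prescribed positive continuous
function. We have
\[
 \widetilde\Psi_{yy}=\int\Big((1+r_y\zeta_2)^2\Psi_{yy}
 +2r_y\zeta_1(1+r_y\zeta_2)\Psi_{ty}+r_y^2\zeta_1^2\Psi_{tt}
 +r_{yy}\,\zeta\cdot\nabla\Psi\Big)m\,d\zeta ,
\]
where the derivatives of $\Psi$ are distributions in the variable $z+r\zeta$.
The first term is nonnegative. The function $\Psi$ is locally Lipschitz, and
$\Psi_{ty}=\dot Y$ is locally bounded in time with values in $L^2$. Locally in
$z$, the other terms are therefore $O(|\nabla r|r^{-1/2})$,
$O(|\nabla r|^2r^{-1})$ and $O(|D^2r|)$; for the one with $\Psi_{tt}$ we
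integrate by parts once. They are as small as we wish, since
$|\nabla r|r^{-1/2}=2|\nabla r_0|$. The same computation applies to
$\widetilde\Psi_{tt}$, where we use $-\Psi_{tt}\geq q$ and the continuity of
$q$. This proves \eqref{eq:whitney}.

\textbf{Step 2.} Take $\mathfrak e\leq\min\{1,\vep,\frac14\vep''y(1-y)\}$, and
put $\Psi^0=\widetilde\Psi-\vep\,y(1-y)$ and $X^0=\partial_y\Psi^0$. Then
$\Psi^0=\Psi$ at $y=0$ and $y=1$, and
\[
 \partial_yX^0\geq\vep,\qquad
 -\partial_t^2\Psi^0\geq q+\tfrac34\vep''y(1-y).
\]
By \eqref{eq:whitney}, the difference
$X^0_t-Y^\vep_t=\partial_y(\widetilde\Psi-\Psi)(t,\cdot)$ is bounded in
$BV(J_m)$, uniformly in $\mathfrak e$ and locally uniformly in $t>0$. Its
primitive is bounded by $\mathfrak e$. An integration by parts shows that its
norm in $L^2(J_m)$ is small if $\mathfrak e$ is small on $J_m$. We can thus
choose $\mathfrak e$ so that the series $N(X^0_t-Y^\vep_t)$ converges locally
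uniformly and is smaller than any prescribed positive continuous function of
$t>0$. By Lemma~\ref{lem:cont} and $\|Z\|^\vartheta\leq N(Z)$, we can achieve
$|P[X^0]-q|\leq\frac14\vep''y(1-y)$ together with the two stated bounds. Then
$X^0\in\cS$.
\end{proof}

\begin{lemma}\label{lem:defect}
Let $X\in\cS$ satisfy $\|X_t-X^*_t\|=o(t)$ as $t\to0$. Then
$\int_0^1(\|U\|^2+V(X))\,dt$ and $R(X):=\int_0^1\int_0^1\varpi v\,dy\,dt$ are
finite. On $(0,1)$, identity \eqref{eq:M} holds with the additional term
$\int_0^t\int_0^1\varphi'(X)\,\varpi v\,dy\,d\tau$ on the right-hand side.
\end{lemma}

\begin{proof}
Let $p=-\partial_t^2\Psi=P[X]+\varpi$, so that $\partial_t^2X=-\partial_yp$.
If $\Phi'=\varphi$ is smooth with bounded derivative, then
\[
 \partial_t^2\Phi(X)=\varphi'(X)(U^2+pv)-\partial_y\big(p\,\varphi(X)\big).
\]
We integrate over $\eta<y<1-\eta$. Let $I\subset(0,\infty)$ be a compact
interval. By monotonicity, $|X_t(\eta)|\leq\eta^{-1/2}\|X_t\|$. Since
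$\Psi(\cdot,\eta)$ is concave, $\int_Ip(t,\eta)\,dt$ is controlled by the
values of $|\Psi(\cdot,\eta)|$ at four fixed times. These are $o(\sqrt\eta)$.
Hence the boundary term at $\eta$ tends to zero in $L^1(I)$. The same is true
at $1-\eta$, because $\Psi(\cdot,1)$ is affine. We obtain, on $(0,\infty)$,
\begin{equation}\label{eq:second}
 \frac{d^2}{dt^2}\int_0^1\Phi(X)\,dy
 =\int_0^1\varphi'(X)(U^2+\varpi v)\,dy+B\big(X,\varphi(X)\big).
\end{equation}
Here we first take $\varphi(x)=x$ and use monotone convergence, and then treat
general $\varphi$ by dominated convergence.

In particular $\|X_t\|^2$ is convex, and it equals $\|\bar X\|^2+O(t)$. Its
second derivative is therefore integrable on $(0,1)$, which is the first
assertion. For the second we integrate \eqref{eq:second} from $t=0$ and use
Lemma~\ref{lem:sub}(ii).
\end{proof}

\subsection{Removing the additional pressure}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
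Let $\mathfrak b=\min\{t^2,L/C_0\}$, with $C_0$ to be chosen, and let $X^0$ be
given by Lemma~\ref{lem:smooth}. We construct $X^k\in\cS$ by induction,
through perturbations with compact support in $(0,1)^2$. By \eqref{eq:slack},
Lemma~\ref{lem:defect} applies to each of them.

Let $v,\varpi$ be the functions associated with $X^k$. Choose finitely many
small disjoint rectangles, relatively compact in $(0,1)^2$, and constants
$v_i,\varpi_i>0$ such that $|v-v_i|\leq v_i/4$ and
$|\varpi-\varpi_i|\leq\varpi_i/4$ on the $i$th rectangle. Choose smooth
cutoffs $0\leq\chi_i\leq1$ supported in these rectangles. We can arrange that
\[
 M:=\sum_i\varpi_iv_i\iint\chi_i^2\,dy\,dt
 \quad\text{satisfies}\quad\tfrac12R(X^k)\leq M\leq2R(X^k).
\]
With $c_i=\sqrt{\varpi_i/v_i}$ and $S_i=\sin(n(y-c_it))$, put
\[
 \Psi^{k+1}=\Psi^k+\frac1{2n^2}\sum_iv_i\chi_iS_i .
\]
As $n\to\infty$, we have $X^{k+1}-X^k\to0$ uniformly, and
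\begin{align*}
 v^{k+1}&=v-\tfrac12\textstyle\sum_iv_i\chi_iS_i+O(1/n),\\
 U^{k+1}&=U^k+\tfrac12\textstyle\sum_i\sqrt{\varpi_iv_i}\,\chi_iS_i+O(1/n),\\
 \varpi^{k+1}&=\varpi+\tfrac12\textstyle\sum_i\varpi_i\chi_iS_i+o(1)\,y(1-y).
\end{align*}
The terms $O(1/n)$ are supported in the rectangles. The last error contains
the change of $P$, which we have estimated by Lemma~\ref{lem:cont}. It is
supported in a compact time interval, and $\int_0^1y(1-y)\,v\,dy\leq\|X^k_t\|$.

It follows that $X^{k+1}\in\cS$ for large $n$, and that
\[
 R(X^{k+1})\to R(X^k)-\frac M8,\qquad
 \int_0^1\|U^{k+1}-U^k\|^2\,dt\to\frac M8 .
\]
We fix $n$ so large that
\begin{gather*}
 R(X^{k+1})\leq\tfrac{31}{32}R(X^k),\qquad
 \int_0^1\|U^{k+1}-U^k\|^2\,dt\leq R(X^k),\\
 \|X^{k+1}_t-X^k_t\|+\big\|W([X^{k+1}_t])-W([X^k_t])\big\|_{L^1(\Delta)}
 \leq2^{-k}\mathfrak b(t)\qquad\text{for all }t>0 .
\end{gather*}
Then $R(X^k)$ decays geometrically, and $X^k$ converges in $H^1(0,1;L^2)$ to a
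curve $X$ in $K$. Moreover $W([X^k])\to W([X])$ in $L^1((0,1)\times\Delta)$.
Hence $[X]>0$ a.e., and the functions $[X^k]^{-s}$ are uniformly integrable.
We can thus pass to the limit in Lemma~\ref{lem:defect}, and $X$ is a
Lagrangian solution on $[0,1]$.

For $0<t\leq1$ we have $\|X_t-Y_t\|\leq3\mathfrak b(t)$ and
$\cW(X_t)\leq\cW(Y_t)+3\mathfrak b(t)$. Since $\mathfrak b$ is increasing,
$\Lambda_t(X)\geq\Lambda_t(Y)-C\mathfrak b(t)$, where $C$ depends only on $Y$.
By \eqref{eq:slack}, the choice $C_0=C$ gives $\Lambda_t(X)\geq0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exist}]
An \emph{admissible piece} is a Lagrangian solution on $[0,T]$, $T\geq0$, with
$E\in L^1(0,T)$, together with a final velocity $\hat U\in L^2$, such that
\begin{itemize}
\item identity \eqref{eq:M} holds at $t=T$ with $\hat U$ in place of $U_T$,
and $\frac12\|\hat U\|^2+\cW(X_T)\leq\bar E$;
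\item the function $\Lambda$ in \eqref{eq:Lambda} satisfies $\Lambda\geq0$ on
$[0,T]$ and $\Lambda'(T)\geq0$.
\end{itemize}
The initial datum is an admissible piece with $T=0$.

Every admissible piece has a strictly longer admissible extension. To see
this, apply Proposition~\ref{prop:local} to the datum $(X_T,\hat U)$, whose
energy is $\hat E\leq\bar E$. The function $\hat\Lambda\geq0$ of the new
solution belongs to $W^{2,1}$, and $\hat\Lambda(0)=\hat\Lambda'(0)=0$. Either
$\hat\Lambda$ vanishes identically, or the derivative of $(\hat\Lambda')_+$ is
positive on a set of positive measure. In both cases $\hat\Lambda'\geq0$ and
$\hat\Lambda''=2(\hat E-E)\geq0$ on a set of positive measure. We stop at a
positive time in this set at which \eqref{eq:M} holds for all $\varphi$. The
concatenation is admissible, because
\[
 \Lambda(T+t)=\Lambda(T)+t\Lambda'(T)+(\bar E-\hat E)t^2+\hat\Lambda(t).
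\]

Next, consider successive extensions with final times $T_k\uparrow T<\infty$.
The inequality $\Lambda'(T_k)\geq0$ means that
$\int_0^{T_k}E\,dt\leq\bar ET_k$. With \eqref{eq:lower}, this shows that
$\|U\|^2$ and $\cW(X)$ are integrable on $(0,T)$. In particular $X$ extends
continuously to $T$. The final velocities are bounded in $L^2$, and any weak
limit point of them makes the union an admissible piece on $[0,T]$.

We now extend repeatedly. At each step we gain at least half of the supremum
of the possible gains in time, or else at least one unit of time. If the final
times stayed bounded, the gains would tend to zero. But the limit piece could
be extended by a positive time, and this gain would have been available at
every step. This contradiction shows that we obtain a Lagrangian solution on
$[0,\infty)$ with $\Lambda\geq0$. By Lemma~\ref{lem:euler} and
\eqref{eq:Lambda}, it defines a global weak solution with property (c).
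\end{proof}

\begin{thebibliography}{99}

\bibitem{alves}
{\sc Alves, N.~J., and Tzavaras, A.~E.}
Lower bounds for Riesz interaction functionals.
arXiv:2611.03215 (2026).

\bibitem{bfh}
{\sc Breit, D., Feireisl, E., and Hofmanov\'a, M.}
Solution semiflow to the isentropic Euler system.
{\em Arch. Ration. Mech. Anal. 235} (2020), 167--194.

\bibitem{bgsw}
{\sc Brenier, Y., Gangbo, W., Savar\'e, G., and Westdickenberg, M.}
Sticky particle dynamics with interactions.
{\em J. Math. Pures Appl. 99} (2013), 577--617.

\bibitem{bg}
{\sc Brenier, Y., and Grenier, E.}
Sticky particles and scalar conservation laws.
{\em SIAM J. Numer. Anal. 35} (1998), 2317--2328.

\bibitem{cccy}
{\sc Carrillo, J.~A., Charles, S.~R., Chen, G.-Q.~G., and Yuan, D.}
Global existence and nonlinear stability of finite-energy solutions of the
compressible Euler--Riesz equations with large initial data of spherical
symmetry. arXiv:2502.13094 (2025).

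\bibitem{cfgs}
{\sc Carrillo, J.~A., Feireisl, E., Gwiazda, P., and \'Swierczewska-Gwiazda, A.}
Weak solutions for Euler systems with non-local interactions.
arXiv:1512.03116 (2015).

\bibitem{csw}
{\sc Cavalletti, F., Sedjro, M., and Westdickenberg, M.}
A simple proof of global existence for the 1D pressureless gas dynamics
equations. {\em SIAM J. Math. Anal. 47} (2015), 66--79.

\bibitem{chaudhuri}
{\sc Chaudhuri, N.}
Generalized solution and weak-strong uniqueness for a barotropic Euler--Riesz
system. arXiv:2608.01872 (2026).

\bibitem{choijeong}
{\sc Choi, Y.-P., and Jeong, I.-J.}
On well-posedness and singularity formation for the Euler--Riesz system.
arXiv:2009.08648 (2020).

\bibitem{choijung}
{\sc Choi, Y.-P., and Jung, J.}
The pressureless damped Euler--Riesz equations.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40} (2023), 593--630.

\bibitem{choijunglee}
{\sc Choi, Y.-P., Jung, J., and Lee, Y.}
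The global Cauchy problem for the Euler--Riesz equations.
arXiv:2402.00674 (2024).

\bibitem{dls}
{\sc De Lellis, C., and Sz\'ekelyhidi, L.}
The Euler equations as a differential inclusion.
{\em Ann. of Math. 170} (2009), 1417--1436.

\bibitem{ers}
{\sc E, W., Rykov, Yu.~G., and Sinai, Ya.~G.}
Generalized variational principles, global weak solutions and behavior with
random initial data for systems of conservation laws arising in adhesion
particle dynamics. {\em Comm. Math. Phys. 177} (1996), 349--380.

\bibitem{gp}
{\sc Golse, F., and Perthame, B.}
Optimal regularizing effect for scalar conservation laws.
{\em Rev. Mat. Iberoam. 29} (2013), 1477--1504.

\bibitem{hynd1}
{\sc Hynd, R.}
Sticky particles and the pressureless Euler equations in one spatial
dimension. arXiv:1804.09340 (2018).

\bibitem{hynd2}
{\sc Hynd, R.}
A trajectory map for the pressureless Euler equations.
arXiv:1902.04197 (2019).

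\bibitem{leslietan}
{\sc Leslie, T.~M., and Tan, C.}
Entropic solutions to the 1D pressureless Euler system with nonlocal
interactions. arXiv:2606.04785 (2026).

\bibitem{ns}
{\sc Natile, L., and Savar\'e, G.}
A Wasserstein approach to the one-dimensional sticky particle system.
{\em SIAM J. Math. Anal. 41} (2009), 1340--1365.

\bibitem{nt}
{\sc Nguyen, T., and Tudorascu, A.}
Pressureless Euler/Euler--Poisson systems via adhesion dynamics and scalar
conservation laws. {\em SIAM J. Math. Anal. 40} (2008), 754--775.

\bibitem{pw}
{\sc Perrin, C., and Westdickenberg, M.}
One-dimensional granular system with memory effects.
arXiv:1703.05829 (2017).

\bibitem{serfaty}
{\sc Serfaty, S.}
Mean field limit for Coulomb-type flows, with an appendix by M.~Duerinckx and
S.~Serfaty. {\em Duke Math. J. 169} (2020), 2887--2935.

\bibitem{tartar}
{\sc Tartar, L.}
Compensated compactness and applications to partial differential equations.
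In {\em Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman,
1979, pp.~136--212.

\bibitem{xie}
{\sc Xie, A., Alayande, E., Chun, C., Li, Y., Mawalkar, R., Tudorascu, A., and
Van, A.}
On one-dimensional pressureless Euler--Poisson systems: existence for
non-semiconvex interaction potentials. arXiv:2610.25754 (2026).

\end{thebibliography}
\end{document}
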